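# The exact approximability of minimum-MSE sensor placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of choosing $k$ distinct sensors out of $n$ to minimize the mean square error of the least-squares estimate of $d$ parameters. We give a deterministic polynomial-time algorithm with approximation ratio $1+\frac{d-1}{k-d+1}$, for every $k\ge d$ and every full-rank sensing matrix. This ratio was previously known for general $k$ only when sensors may be repeated. We also prove that it is optimal: for every $\delta>0$, the ratio $1+(1-\delta)\frac{d-1}{k-d+1}$ cannot be achieved unless P = NP. The same rounding scheme removes repetitions from the best known guarantee for worst-direction error.

## 1. Introduction

Let $v_1,\dots,v_n$ span $\mathbb R^d$, and let $d\le k\le n$. For $S\subseteq[n]$ put
$$A_S=\sum_{i\in S}v_iv_i^\top,\qquad \operatorname{MSE}(S)=\operatorname{tr}A_S^{-1},$$
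with value $\infty$ if $A_S$ is singular. *Sensor placement*, also called *A-optimal design without repetition*, asks to minimize $\operatorname{MSE}(S)$ subject to $|S|=k$. Its convex relaxation uses
$$\mathcal P=\Big\{x\in[0,1]^n:\sum_i x_i=k\Big\},\qquad A(x)=\sum_i x_iv_iv_i^\top .$$
In algorithmic statements all data are rational. Throughout,
$$\alpha=\frac{k}{k-d+1}=1+\frac{d-1}{k-d+1}.$$

### Previous results

Ranieri, Chebira and Vetterli [1] assume that, for every $k$-set $S$, the spectrum of $A_S$ lies in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. Their main theorem gives the algorithm FrameSense the ratio
$$\eta=\gamma\,(\lambda_+/\lambda_-)^2\,L_{\max}/L_{\min}.$$
Here $L_{\max}$ and $L_{\min}$ are the extreme values of $\operatorname{tr}A_S$, and $\gamma\ge 1+((n/k)^2-1)/e$. Under this assumption every placement, including ours, has ratio at most $\lambda_+/\lambda_-\le\eta$.

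Later work removed the spectral assumption and obtained the following ratios without repetition.

| Source | Ratio | Range |
|---|---|---|
| Avron–Boutsidis [2]; see also [9] | $\frac{n-d+1}{k-d+1}$ | $k\ge d$ |
| Wang–Yu–Singh [3] | $1+\frac{d(d+1)}{2(k-d+1)}$ | $k\ge d$ |
| Allen-Zhu–Li–Singh–Wang [4] | $1+\varepsilon$ | $k=\Omega(d/\varepsilon^2)$ |
| Nikolov–Singh–Tantipongpipat [5] | $d$ | $k=d$ |
| Nikolov–Singh–Tantipongpipat [5] | $1+\varepsilon$ | $k=\Omega\big(\frac d\varepsilon+\frac1{\varepsilon^2}\log\frac1\varepsilon\big)$ |
| Lau–Zhou [6] | $1+\varepsilon$ | $\varepsilon\le\frac1{200}$, $k\ge 2d/\varepsilon$ |

In the easier problem where repetitions are allowed, the ratio $\alpha$ is known for all $k\ge d$ [5, 7]. In that setting, Lau, Wang and Zhou [7] also obtain the ratio $(1-\sqrt{(d-1)/k})^{-2}$ for *E-design*, which minimizes the worst-direction error $\|A_S^{-1}\|$. They leave the extension of their method to distinct vectors as an open question.

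On the hardness side, [5] shows that for $k=d$ the MSE is NP-hard to approximate within some constant greater than 1. Bansal and Xu [8] prove much stronger hardness, but under partition constraints.

### New results

The first theorem allows a matrix $B\succeq0$, which models a Gaussian prior or sensors that are already installed. The problem above is the case $B=0$.

**Theorem 1.** Let $k\ge d$ and $B\succeq 0$.

(a) For every $x\in\mathcal P$ with $B+A(x)\succ0$, there is an explicit distribution on $k$-element sets $S\subseteq[n]$ such that
$$\mathbb E\,(B+A_S)^{-1}\preceq \alpha\,(B+A(x))^{-1}.$$

(b) There is a deterministic polynomial-time $\alpha$-approximation algorithm for minimizing $\operatorname{tr}(B+A_S)^{-1}$ over $k$-element sets.

**Theorem 2.** Fix $\delta\in(0,1)$ and an integer function $k(d)\ge d$ that is polynomially bounded and computable in time $\operatorname{poly}(d)$. Unless P = NP, no polynomial-time algorithm approximates the minimum MSE within the factor
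$$1+(1-\delta)\frac{d-1}{k-d+1}$$
on all instances with $k=k(d)$. The same holds for E-design. Both statements remain true if repetitions are allowed.

**Theorem 3.** Let $k\ge d$, let $x\in\mathcal P$ satisfy $A(x)\succ0$, and let $0<\theta\le(1-\sqrt{(d-1)/k})^2$. Then some $k$-element set $S$ satisfies $A_S\succeq\theta A(x)$. For rational data, such a set can be found in deterministic polynomial time.

Thus the threshold for the MSE is asymptotically $d$ when $k=d$, and it is $2$ when $k=2d$. The ratio $1+\varepsilon$ is achieved as soon as $k\ge(d-1)(1+1/\varepsilon)$. Theorems 1 and 3 answer the question of [7] for A- and E-design, with no loss in the rounding guarantees.

Theorem 1 also shows that the integrality gap of the relaxation is exactly $\alpha$. The lower bound is due to [5]. To see it, take $k$ copies of $e_1$ together with $He_2,\dots,He_d$, and let $H\to\infty$.

**Method.** We use the proportional volume sampling framework of [5], with two new ingredients. The first is a variant of Sampford's survey-sampling design [10], whose inclusion probabilities satisfy an exact identity. The second is an inequality showing that inclusion probabilities need only be compared for *nested* sets, whereas [5] compares all pairs of sets of sizes $d-1$ and $d$.

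## 2. A weight on $k$-sets

The rounding statements are trivial if $x$ is integral: take its support. They are also trivial if $d=1$: take the $k$ longest vectors. In Sections 2, 3 and 5 we exclude these cases and delete all indices with $x_i=0$. Then $n\ge k+1$.

Fix $\theta\in(0,1)$ and put $y=\theta x$, so that $0<y_i<1$. Write $y^T=\prod_{i\in T}y_i$ and $y(T)=\sum_{i\in T}y_i$. For $|S|=k$ define
$$\mu(S)=\Big(\sum_{i\notin S}y_i\Big)\prod_{i\in S}y_i\prod_{i\notin S}(1-y_i)>0 .$$
Up to normalization, the choice $\theta=1$ would give Sampford's design. Sums over $S$ range over $k$-sets unless stated otherwise. Put
$$\pi(T)=\sum_{S\supseteq T}\mu(S),\qquad F_U(t)=\prod_{i\in U}(1-y_i+y_it).$$
We write $[t^j]f$ for the coefficient of $t^j$ in $f$.

**Lemma 4.** Let $[n]$ be the disjoint union of $T,R,U$, with $R\neq\emptyset$. Then
$$\sum_{S\supseteq T}\mu(S)\prod_{j\in R}(\mathbf 1_{j\in S}-y_j)
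=y^T\prod_{j\in R}y_j(1-y_j)\cdot[t^{k-|T|}]\Big\{(t-1)^{|R|-1}\big(tF_U'-y(R\cup U)F_U\big)\Big\}.$$

*Proof.* Let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with means $y_i$. The left side is the coefficient of $t^k$ in
$$\sum_i y_i\,\mathbb E\Big[(1-\xi_i)\,t^{\xi_1+\dots+\xi_n}\prod_{j\in T}\xi_j\prod_{j\in R}(\xi_j-y_j)\Big].$$
Each expectation factors over the indices. An index $j\ne i$ in $T$, $R$ or $U$ contributes, respectively,
$$y_jt,\qquad y_j(1-y_j)(t-1),\qquad 1-y_j+y_jt.$$
The index $i$ contributes $0$, $-y_i(1-y_i)$ or $1-y_i$ in the same three cases. So the sum equals
$$t^{|T|}y^T\prod_{j\in R}y_j(1-y_j)\cdot(t-1)^{|R|-1}\Big((t-1)\sum_{i\in U}y_i(1-y_i)F_{U\setminus\{i\}}-y(R)F_U\Big).$$
Since $(t-1)y_i(1-y_i)=y_it-y_i(1-y_i+y_it)$, the first term in the large parentheses is $tF_U'-y(U)F_U$. ∎

**Corollary 5.** If $\theta=1/\alpha$, $|T|\le d-1$ and $j\notin T$, then $\pi(T\cup\{j\})\ge y_j\pi(T)$.

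*Proof.* Lemma 4 with $R=\{j\}$ gives
$$\pi(T\cup\{j\})-y_j\pi(T)=y^Ty_j(1-y_j)\,\big(k-|T|-y([n]\setminus T)\big)\,[t^{k-|T|}]F_U .$$
The coefficients of $F_U$ are nonnegative, and $y([n])=k-d+1\le k-|T|$. ∎

For the algorithms we need the following polynomials. Given a $d\times d$ matrix $C$, an integer $0\le\ell\le n$ and $Q\subseteq[\ell]$, define
$$p_{\ell,Q}(s)=\sum_{S:\ S\cap[\ell]=Q}\mu(S)\det(B+A_S+sC).\tag{1}$$
They label a binary tree of depth $n$, and each parent is the sum of its two children.

**Lemma 6.** For rational data, each $p_{\ell,Q}$ can be computed exactly in polynomial time.

*Proof.* For any matrix $D$, the function $\det(D+\sum_i z_iv_iv_i^\top)$ is affine in each $z_i$. Hence, whenever all $a_i+b_i>0$,
$$\sum_{\text{all }S\subseteq[n]}\ \prod_{i\in S}a_i\prod_{i\notin S}b_i\,\det(D+A_S)=\prod_i(a_i+b_i)\cdot\det\Big(D+\sum_i\frac{a_i}{a_i+b_i}v_iv_i^\top\Big).$$
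Take $D=B+sC$, $a_i=ty_i$ and $b_i=(1-y_i)(1+\zeta y_i)$, except that $b_i=0$ for $i\in Q$ and $a_i=0$ for $i\in[\ell]\setminus Q$.

The left side is a polynomial of degree at most $n$ in each of $t,\zeta,s$. Its coefficient of $t^k\zeta^1$ is $p_{\ell,Q}(s)$. Evaluate the right side on $\{1,\dots,n+1\}^3$ and interpolate. ∎

## 3. Proof of Theorem 1

For a list of vectors $(u_i)$, let $u_T$ denote the columns indexed by $T$, in increasing order.

**Lemma 7.** Let $u_1,\dots,u_N\in\mathbb R^d$ satisfy $Y=\sum_i u_iu_i^\top\succ0$. Let $h\ge0$ be a function on the subsets of $[N]$ of sizes $d-1$ and $d$, such that $h(T)\le h(R)$ whenever $T\subset R$. Then for every $z\in\mathbb R^d$,
$$\sum_{|T|=d-1}h(T)\det(z,u_T)^2\le (z^\top Y^{-1}z)\sum_{|R|=d}h(R)\det(u_R)^2 .$$

*Proof.* Put $c_j=u_j^\top Y^{-1}z$. Then $z=\sum_jc_ju_j$ and $\|c\|^2=z^\top Y^{-1}z$.

Let $\iota:\Lambda^d\mathbb R^N\to\Lambda^{d-1}\mathbb R^N$ be the adjoint of exterior multiplication by $c$. In the standard orthonormal coordinates,
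$$(\iota\omega)_T=\sum_{j\notin T}(-1)^{|\{i\in T:\,i<j\}|}\,c_j\,\omega_{T\cup\{j\}} .$$
Its operator norm is at most $\|c\|$, as one sees in an orthonormal basis whose first vector is parallel to $c$.

Take $\omega_R=\det(u_R)$. Linearity in the first column gives $(\iota\omega)_T=\det(z,u_T)$. For $s\ge0$, let $\omega^s$ be obtained from $\omega$ by setting to zero the coordinates with $h(R)\le s$.

If $h(T)>s$, then every $R\supset T$ has $h(R)>s$, so $(\iota\omega)_T=(\iota\omega^s)_T$. Therefore
$$\sum_{T:\,h(T)>s}\det(z,u_T)^2\le\|\iota\omega^s\|^2\le\|c\|^2\sum_{R:\,h(R)>s}\det(u_R)^2 .$$
Integrate over $s\in[0,\infty)$. ∎

### Part (a)

Take $\theta=1/\alpha$ and write $M_S=B+A_S$. Put $u_i=\sqrt{y_i}\,v_i$ for $i\in[n]$. Using additional indices, write $B=\sum_{i=n+1}^{N}u_iu_i^\top$. Then
$$Y=\sum_{i=1}^N u_iu_i^\top=B+\theta A(x)\succeq\theta\,(B+A(x))\succ0 .$$

For $|T|\le d$ define
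$$h(T)=\frac{\pi(T\cap[n])}{y^{T\cap[n]}}>0.$$
Adding an index greater than $n$ does not change $h$. By Corollary 5, adding an index in $[n]$ to a set of size $d-1$ does not decrease $h$. So Lemma 7 applies.

The Cauchy–Binet formula and the identity $z^\top\operatorname{adj}(M)z=\det(M+zz^\top)-\det M$ give
$$Z:=\sum_S\mu(S)\det M_S=\sum_{|R|=d}h(R)\det(u_R)^2>0,$$
$$\sum_S\mu(S)\,z^\top\operatorname{adj}(M_S)z=\sum_{|T|=d-1}h(T)\det(z,u_T)^2 .$$
By Lemma 7,
$$\frac1Z\sum_S\mu(S)\operatorname{adj}(M_S)\preceq Y^{-1}\preceq\alpha\,(B+A(x))^{-1}.\tag{2}$$

Choose $S$ with probability $\mu(S)\det(M_S)/Z$. Then $\mathbb E M_S^{-1}$ is the left side of (2) with the terms for singular $M_S$ omitted. Those terms are positive semidefinite, so (a) follows. ∎

### Part (b)

Let $f(x)=\operatorname{tr}(B+A(x))^{-1}$, and let OPT be the optimum over $k$-sets.

*Rounding.* Given a rational $x\in\mathcal P$ with $f(x)<\infty$, use the tree (1) with $C=I$. At each node, $p(0)$ is a sum of terms $\mu(S)\det M_S$. Likewise $p'(0)$ is the corresponding sum of terms $\mu(S)\operatorname{tr}\operatorname{adj}M_S$. Both are nonnegative. By (2), the root satisfies
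$$p(0)>0,\qquad p'(0)\le\alpha f(x)\,p(0).\tag{3}$$

If a node satisfies (3), so does one of its children. When both children have $p(0)>0$, this follows by averaging. Otherwise the child with $p(0)>0$ has the parent's value of $p(0)$ and no larger value of $p'(0)$.

By Lemma 6, we reach a leaf satisfying (3) in polynomial time. This leaf is a $k$-set $S$ with $\operatorname{tr}M_S^{-1}\le\alpha f(x)$.

*Solving the relaxation.* Let $L$ be the input length and $0<\varepsilon<1/4$. The function
$$x\mapsto f\big((1-\varepsilon)x+\varepsilon\tfrac kn\mathbf 1\big)$$
is convex on $\mathcal P$ and is at most $f(x)/(1-\varepsilon)$. Its value and gradient are exactly computable and bounded by $2^{\operatorname{poly}(L)}\varepsilon^{-2}$. Also $\mathrm{OPT}\ge2^{-\operatorname{poly}(L)}$. The ellipsoid method [11] therefore finds a rational $x\in\mathcal P$ with $f(x)\le(1+2\varepsilon)\mathrm{OPT}$, in time $\operatorname{poly}(L,\log(1/\varepsilon))$.

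Rounding this $x$ gives a set $S$ with
$$\frac{\operatorname{tr}M_S^{-1}}{\alpha\,\mathrm{OPT}}\le1+2\varepsilon .$$
The left side is rational with denominator at most $2^{q(L)}$, for a fixed polynomial $q$ that does not depend on $\varepsilon$. Choosing $2\varepsilon<2^{-q(L)}$ forces it to be at most 1. ∎

## 4. Proof of Theorem 2

We use the following theorem of Bellare, Goldwasser, Lund and Russell [12], in the exact-cover form used by Arora, Babai, Stern and Sweedyk [13].

**Gap exact cover.** Fix an integer $c\ge2$. Given nonempty sets $C_1,\dots,C_p\subseteq[N]$ and an integer $1\le s\le p$, it is NP-hard to distinguish the following cases.

- **YES:** some $s$ of the sets partition $[N]$.
- **NO:** every cover of $[N]$ uses at least $cs$ of the sets.

Our instance has one parameter that dominates the error and $d-1$ nuisance parameters. In the YES case, a few sensors cancel the effect of the nuisance parameters. In the NO case, this takes $d-1$ sensors.

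To make the dimension match the cover size, we use the rank-preserving matrix of Gabizon and Raz [14]. We include a proof of the version we need.

**Lemma 8.** Let $\tau=D^m m!+1$ and $\Pi=(\tau^{ij})_{i\in[m],\,j\in[D]}$. Then $\Pi$ maps any $r\le m$ linearly independent vectors in $\{0,1\}^D$ to linearly independent vectors.

*Proof.* Let $E$ be the $D\times r$ matrix with these columns, and let $E_j$ be its rows. By multilinearity, the determinant of the first $r$ rows of $\Pi E$ is
$$\sum_{j_1,\dots,j_r\in[D]}\tau^{\,j_1+2j_2+\dots+rj_r}\det(E_{j_1},\dots,E_{j_r}).$$
The nonzero terms correspond to ordered bases among the rows of $E$. For a given basis, the exponent is uniquely maximized by the increasing order.

Let $j_i^*$ be the largest $j$ such that $E_j,\dots,E_D$ have rank $r-i+1$. The rows $j_1^*<\dots<j_r^*$ form a basis. Every increasingly ordered basis satisfies $j_i\le j_i^*$ for all $i$. So exactly one nonzero term has the largest exponent.

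That term has a nonzero integer coefficient. The absolute values of all the coefficients sum to at most $D^rr!<\tau$. Hence the determinant is nonzero. ∎

### Construction

Fix an integer $c>2/\delta$. Put
$$m=cs,\qquad d=m+1,\qquad k=k(d),\qquad q=k-s\ge m-s+1\ge2 .$$
Apply Lemma 8 with $D=N+m-s$, regarding subsets of $[N]$ as subsets of $[D]$. Define integer vectors in $\mathbb R^m$ by
$$a_l=\Pi\mathbf 1_{C_l},\qquad b=\Pi\mathbf 1_{[N]},\qquad g_j=\Pi e_{N+j}\quad(1\le j\le m-s).$$
Set $g_{m-s+1}=-\sum_{j\le m-s}g_j$, and set $g_j=0$ for $m-s+1<j\le q$. Thus $\sum_{j=1}^qg_j=0$.

Let $\Gamma\ge1$ be the largest $\ell_1$-norm among these vectors. It also bounds their Euclidean norms. Put $H=2km^2\Gamma^m$. The sensors in $\mathbb R^d=\mathbb R\times\mathbb R^m$ are

- $q$ *probes* $(1,\ H^2b+Hg_j)$, for $j\in[q]$;
- $p$ *set sensors* $(0,\ H^3a_l)$, for $l\in[p]$.

All entries have polynomial bit length, and the construction takes polynomial time.

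Write $e_0=(1,0)$. We use the standard identity, valid for invertible $A_S$,
$$z^\top A_S^{-1}z=\min\Big\{\|w\|^2:\sum_{i\in S}w_iv_i=z\Big\}.\tag{4}$$

### The YES case

Let $\Lambda$ index a partition into $s$ sets, so that $\sum_{l\in\Lambda}a_l=b$. Let $S$ consist of all the probes and the set sensors in $\Lambda$. Then $|S|=k$.

Put weight $1/q$ on each probe and $-1/H$ on each chosen set sensor. This represents $e_0$ with squared norm $1/q+s/H^2$.

Probe $j$ minus the average of all probes equals $(0,Hg_j)$. So $(0,g_j)$ has a representation of norm at most $1/H$. The same is true of $(0,a_l)$ for $l\in\Lambda$.

By Lemma 8, the vectors $a_l$ for $l\in\Lambda$, together with $g_1,\dots,g_{m-s}$, form a basis of $\mathbb R^m$. Its determinant is a nonzero integer. By Cramer's rule and Hadamard's inequality, each standard unit vector $e_i$ has coordinates of absolute value at most $\Gamma^m$ in this basis. Hence $(0,e_i)$ has a representation of norm at most $m\Gamma^m/H$.

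It follows that $A_S$ is invertible. By (4),
$$\operatorname{tr}A_S^{-1}\le\frac1q+\frac{s+m^3\Gamma^{2m}}{H^2}\le\frac1q+\frac1{k^2}\le\frac1{k-s-1}.\tag{5}$$

### The NO case

Let $S$ be any multiset of $k$ sensors with $A_S$ invertible. Let $w$ represent $e_0$ as in (4). By the first coordinate, the weights of the probes sum to 1.

Suppose first that $S$ contains at least $m$ set sensors, counted with multiplicity. Then it contains at most $k-m=k-d+1$ probes. Cauchy–Schwarz gives $\|w\|^2\ge1/(k-d+1)$.

Now suppose that $S$ contains fewer than $m=cs$ set sensors. The corresponding sets do not cover $[N]$, so $\mathbf 1_{[N]}$ is outside the span of their indicator vectors. Apply Lemma 8 to a maximal independent subfamily of these indicators together with $\mathbf 1_{[N]}$. It shows that $b$ is outside the span $V$ of the chosen vectors $a_l$.

The squared distance from $b$ to $V$ is a ratio of two positive integer Gram determinants. The denominator is at most $\Gamma^{2(m-1)}$. Hence $\operatorname{dist}(b,V)\ge\Gamma^{-(m-1)}$.

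The last $m$ coordinates of the representation give $H^2b+H\sum_j w_jg_j\in V$, where the sum runs over the chosen probes. Therefore
$$H\,\Gamma^{-(m-1)}\le\Big\|\sum_j w_jg_j\Big\|\le\sqrt k\,\Gamma\,\|w\|,$$
which gives $\|w\|\ge1$.

In both cases, (4) yields
$$\operatorname{tr}A_S^{-1}\ge\|A_S^{-1}\|\ge e_0^\top A_S^{-1}e_0\ge\frac1{k-d+1}.\tag{6}$$

### Conclusion

The bound (5) uses distinct sensors and also bounds $\|A_S^{-1}\|$. The bound (6) holds for both objectives, even with repetitions. Since $s+1\le 2m/c<\delta m$, the ratio of the two bounds is
$$\frac{k-s-1}{k-d+1}=1+\frac{m-s-1}{k-d+1}>1+(1-\delta)\frac{d-1}{k-d+1}.$$
If the constructed vectors do not span $\mathbb R^d$, we can answer NO at once. Otherwise, an algorithm with the stated ratio distinguishes YES from NO. ∎

## 5. Proof of Theorem 3

Put $a=\sqrt{(d-1)/k}\in(0,1)$. We use the weight $\mu$ with the given $\theta\le(1-a)^2$. Write $\nu=y([n])=\theta k$.

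The following barrier estimate is due to Marcus, Spielman and Srivastava [15]. We include a short proof.

**Lemma 9.** Let $f$ be a nonconstant real-rooted polynomial. Suppose that $b$ exceeds all its roots and $f'(b)/f(b)<\varphi$. Then $b'=b-1/\varphi$ exceeds all roots of $f'$, and $f''(b')/f'(b')<\varphi$.

*Proof.* Let $\rho_i$ be the roots of $f$, and put $p_i=1/(\varphi(b-\rho_i))$. Then $\sum p_i<1$. So $b'$ exceeds all roots of $f$, and hence all roots of $f'$.

Put $\lambda_i=1/(\varphi(b'-\rho_i))=p_i/(1-p_i)$. Cauchy–Schwarz gives
$$\Big(\sum\lambda_i\Big)^2\le\Big(\sum p_i\Big)\sum\lambda_i(1+\lambda_i)<\sum\lambda_i+\sum\lambda_i^2 .$$
Thus
$$\frac{f''(b')}{f'(b')}=\varphi\,\frac{(\sum\lambda_i)^2-\sum\lambda_i^2}{\sum\lambda_i}<\varphi .\qquad∎$$

**Lemma 10.** If $|R|\le d$, then
$$m_R:=\sum_S\mu(S)\prod_{j\in R}(\mathbf 1_{j\in S}-y_j)\ge0.$$

*Proof.* Clearly $m_\emptyset>0$. Let $r=|R|\ge1$ and $F=F_{[n]\setminus R}$. By Lemma 4 with $T=\emptyset$, the number $m_R$ is a positive multiple of
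$$\Phi=[t^k]\big\{(t-1)^{r-1}(tF'-\nu F)\big\}.$$
If $r=1$, then $\Phi=(k-\nu)[t^k]F\ge0$.

For $r\ge2$, put $G=(t-1)^{r-2}F$ and $G_j=[t^j]G$. Since $(t-1)^{r-1}tF'=t(t-1)G'-(r-2)tG$, we obtain
$$\Phi=(k-\nu-r+1)\,G_{k-1}-(k-\nu)\,G_k.\tag{7}$$

The polynomial $G$ has degree $n-2\ge k-1$ and positive leading coefficient. Its roots are real and at most 1. Take $b=1/(1-a)>1$ and $\varphi=(k-1)(1-a)$. Using $d-1=ka^2$ and $\nu\le k(1-a)^2$, we get
$$\frac{G'(b)}{G(b)}<\frac{d-2}{b-1}+\nu\le k(1-a)-\frac{1-a}{a}\le\varphi .$$

Apply Lemma 9 successively to $G,G',\dots,G^{(k-2)}$. Since $b-(k-1)/\varphi=0$, the point 0 exceeds all roots of $G^{(k-1)}$, and $G^{(k)}(0)/G^{(k-1)}(0)<\varphi$. Hence $G_{k-1}>0$ and $kG_k<\varphi G_{k-1}$. In particular $G_k\le(1-a)G_{k-1}$.

Substituting in (7),
$$\Phi\ge\big(a(k-\nu)-(d-1)\big)\,G_{k-1}.$$
This is nonnegative because $k-\nu\ge ka(2-a)\ge ka$ and $d-1=ka^2$. ∎

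A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use three known facts.

1. Elementary symmetric polynomials are stable. The following operations send a stable polynomial to a stable polynomial or to zero: differentiating in a nonnegative direction, scaling a variable by a positive number, setting a variable to zero, and multiplying by a variable [16].
2. Let $\mu'\ge0$ be a nonzero weight on $k$-sets whose generating polynomial $\sum_S\mu'(S)z^S$ is stable. Then $\sum_S\mu'(S)\det(sI-\sum_{i\in S}w_iw_i^\top)$ is real-rooted for all real vectors $w_i$ (Anari and Oveis Gharan [17, §3]).
3. Suppose that two monic polynomials have the same degree and that all their convex combinations are real-rooted. Then the smallest root of any convex combination lies between their two smallest roots [18, Theorem 2.7].

*Proof of Theorem 3.* Put $w_i=A(x)^{-1/2}v_i$ and $W_S=\sum_{i\in S}w_iw_i^\top$. Use the tree (1) with $B=0$ and $C=-A(x)$. Up to the positive factor $\det A(x)$, its polynomials are sums of terms $\mu(S)\det(W_S-sI)$.

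We have $W_S-\theta I=\sum_i(\mathbf 1_{i\in S}-y_i)w_iw_i^\top$. For $u>0$, Cauchy–Binet and Lemma 10 give
$$\sum_S\mu(S)\det\big(W_S-(\theta-u)I\big)=\sum_{|R|\le d}u^{d-|R|}\det(w_R^\top w_R)\,m_R>0 .$$
So the polynomial at the root of the tree has no zero below $\theta$.

Let $e_{k+1}$ be the elementary symmetric polynomial of degree $k+1$ in $n$ variables. The generating polynomial of $\mu$ is
$$\prod_{j}(1-y_j)\cdot\Big(\sum_iy_i\,\partial_ie_{k+1}\Big)\Big(\frac{y_1z_1}{1-y_1},\dots,\frac{y_nz_n}{1-y_n}\Big).$$
It is stable by Fact 1. Restricting to sets that omit or contain $i$ corresponds to setting $z_i=0$ or applying $z_i\partial_i$. Giving two sibling subtrees different positive weights corresponds to scaling one variable.

By Facts 1 and 2, every nonzero nonnegative combination of two sibling polynomials is therefore real-rooted. Now suppose a node has a nonzero polynomial with no zero below $\theta$. By Fact 3, one of its children has the same property. (If one child's polynomial is zero, take the other child.)

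Descending to a leaf gives a $k$-set $S$ with $W_S\succeq\theta I$, that is, $A_S\succeq\theta A(x)$. Each step takes polynomial time, by Lemma 6 and Sturm's theorem. ∎

## 6. Scope

Theorems 1 and 2 determine the worst-case approximability of the MSE as a function of $k$ and $d$, up to an arbitrarily small constant fraction of the excess $\alpha-1$. The hard instances have entries of polynomial bit length but exponential magnitude, so better ratios remain possible for well-conditioned inputs. For E-design, a gap remains between Theorems 2 and 3.
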